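\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hd}[1]{\dot H^{#1}}
\newcommand{\hdt}{\dot H^{1/2}}
\newcommand{\ei}{e^{it\Delta}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\title{Scattering for infinite mass solutions to the cubic, defocusing NLS
in 3 dimensions\footnote{MSC number 35Q55}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the defocusing cubic NLS on $\R^3$ has a global solution which
scatters for every datum in $\hd\sigma\cap\hd s$, where $0\le\sigma<3/8$ and
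$s>1/2$. The datum may be large and nonradial, its mass and its energy may both
be infinite, and no a priori bound on the solution is assumed.
\end{abstract}

\section{Introduction}

Kenig and Merle \cite{KM} showed that a solution of
\begin{equation}\label{cp}
i\partial_tu+\Delta u=|u|^2u\quad\text{in }\R^3\times\R,\qquad
u|_{t=0}=u_0\in\hdt(\R^3),
\end{equation}
is global and scatters as soon as its $\hdt$ norm stays bounded. They asked
whether this bound holds for all data. Two things could make the norm grow: the
solution could draw energy from the high frequencies of $u_0$, or it could draw
mass from the low frequencies of $u_0$. As far as we know, the published
scattering theorems for general large nonradial data all exclude the second
possibility by hypothesis, since their data lie in $L^2$. Our main result removes
this restriction.

\begin{thm}\label{main}
Let $0\le\sigma<3/8$, $s>1/2$ and $u_0\in\hd\sigma(\R^3)\cap\hd s(\R^3)$. Then
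the solution $u$ of \eqref{cp} is global and
$\sup_{t\in\R}\|u(t)\|_{\hdt}<\infty$. Moreover, there exist
$u_0^\pm\in\hd\sigma\cap\hd s$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-\ei u_0^\pm\|_{\hd\sigma\cap\hd s}=0 .
\]
\end{thm}

We obtain Theorem \ref{main} by comparing two growth rates for the critical
norm. Both rates are valid in a wider range of $\sigma$. Let $T_+(u_0)$ be the
forward lifespan of $u$, and for $0\le T<T_+(u_0)$ put
\[
X(T)=1+\sup_{0\le t\le T}\|u(t)\|_{\hdt}.
\]

\begin{thm}\label{rates}
Let $0\le\sigma\le1/2$ and $u_0\in\hd\sigma\cap\hdt$.
\begin{itemize}
\item[i)] If $u_0\in\hd s$ for some $s>1/2$, then $T_+(u_0)=+\infty$, and for
each $\eta>0$,
\[
X(T)\le C(u_0,\eta)\,(1+T)^{\frac{\sigma}{6(1-\sigma)}+\eta},\qquad T\ge0 .
\]
\item[ii)] If $\sigma<1/2$, $T_+(u_0)=+\infty$ and $u$ does not scatter in $\hdt$
at $+\infty$, then there is $c(u_0)>0$ such that
\[
X(T)\ge c(u_0)\,T^{\frac{3(1-2\sigma)}{2(3+2\sigma)}},\qquad T\ge0 .
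\]
\end{itemize}
\end{thm}

The exponent in ii) is the larger one exactly when $\sigma<3/8$. We stress that
the question of \cite{KM} is not settled here: Theorem \ref{main} covers neither
$3/8\le\sigma\le1/2$ nor $s=1/2$.

Theorem \ref{main} is not a perturbation of the finite mass theory. If one cuts
$u_0$ at a small frequency $n$, the low part is of size $n^{1/2-\sigma}$ in
$\hdt$, but the mass of the other part may grow like $n^{-2\sigma}$. The usual
stability estimate loses the exponential of a power of that mass. Instead we
subtract from $u$ the small solution $v$ generated by the low part, and show that
the mass of $u-v$ is almost conserved under a condition that is only
\emph{linear} in $X(T)$ (Proposition \ref{low}). In section 4 we bound the energy
that the high frequencies can supply, with no reference to the mass. In section 5
we show that if $u$ does not scatter, then the mass of $u-v$ times its mean
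potential energy is bounded below. Sections 3 and 4 lead to i), and sections 3
and 5 lead to ii).

We end with some comments on earlier work. Scattering in $H^1$ is due to Ginibre
and Velo \cite{GV}, following Lin and Strauss \cite{LS}. The theory below $H^1$
began with Bourgain \cite{B}. For general data, scattering in $H^s$ was proved for
$s>4/5$ in \cite{CKSTT}, for $s>5/7$ in \cite{D1} and for $s>49/74$ in \cite{S}.
Recently Su and Zhao \cite{SZ} reached all $s>1/2$. Their theorem is the closest
to ours and contains the case $\sigma=0$ of Theorem \ref{main}. Section 4 is an
adaptation of their argument: the pairing of high frequency mass with low
frequency energy across hyperplanes, and the induction on frequency, are their
ideas. For radial data, Dodson \cite{D2} treated $s>1/2$, and Chen, Shen, Su, Wu
and Zhao \cite{CSSWZ} have now answered the question of \cite{KM} in full. They too
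estimate the mass of the difference between $u$ and a small solution, but they
control it through the pseudoconformal energy and radial estimates. For data in
other critical spaces, see \cite{D3}.

\section{The Cauchy problem}

We collect here the standard facts that we use (see \cite{C}, \cite{CW},
\cite{KM}). Write $F(u)=|u|^2u$, $D=(-\Delta)^{1/2}$,
$E(u)=\int\frac12|\nabla u|^2+\frac14|u|^4$ and
$\|u\|_{Y(I)}=\|u\|_{L^8_IL^4_x}$.

Fix a smooth, radially nonincreasing function $\psi$, equal to $1$ for
$|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $P_{\le K}$ have symbol
$\psi(\xi/K)$, and set $P_{>K}=1-P_{\le K}$ and $P_K=P_{\le K}-P_{\le K/2}$. We
write $u_{\le K}=P_{\le K}u$, and similarly $u_{>K}$ and $u_K$.

\begin{lem}\label{lin}
For $2\le p\le\infty$ we have
$\|\ei f\|_{p}\le C|t|^{-3(\frac12-\frac1p)}\|f\|_{p'}$. Moreover, for
$t_0\in I$ and $r\ge0$,
\begin{gather}
\|\ei f\|_{L_t^{8/3}L_x^4}\le C\|f\|_2,\qquad
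\|\ei f\|_{Y(\R)}\le C\|f\|_{\hdt},\label{str}\\
\Big\|\int_{t_0}^te^{i(t-t')\Delta}F(u)\,dt'\Big\|_{Y(I)}
\le C\|u\|_{Y(I)}^3,\label{hls}\\
\|D^rF(u)\|_{L_I^{8/5}L_x^{4/3}}
\le C_r\|u\|_{Y(I)}^2\|D^ru\|_{L_I^{8/3}L_x^4}.\label{kp}
\end{gather}
\end{lem}

Here \eqref{str} follows from the Strichartz and Sobolev inequalities,
\eqref{hls} from the case $p=4$ and the Hardy--Littlewood--Sobolev inequality, and
\eqref{kp} from the fractional Leibniz rule.

Each $u_0\in\hdt$ generates a unique maximal solution, whose $Y$ norm is finite on
compact subintervals of its lifespan. The Strichartz estimates, \eqref{hls} and
\eqref{kp} give the following in the usual way.

\begin{lem}\label{local}
There is an absolute constant $\epsilon_0>0$ with these properties.
\begin{itemize}
\item[i)] If $\|u\|_{Y([0,T_+(u_0)))}<\infty$, then $T_+(u_0)=+\infty$. Also, $u$
is bounded in $\hd r$ for $t\ge0$ and scatters in $\hd r$ at $+\infty$, for each
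$r\ge0$ such that $u_0\in\hd r$.
\item[ii)] The hypothesis of i) holds if
$\|e^{i(t-t_0)\Delta}u(t_0)\|_{Y([t_0,\infty))}\le\epsilon_0$ for some
$t_0\in[0,T_+(u_0))$. In particular it holds if $u$ scatters in $\hdt$.
\item[iii)] If $\|v_0\|_{\hdt}\le\epsilon_0$, the solution $v$ with datum $v_0$
is global, and $\sup_t\|v(t)\|_{\hd r}\le C\|v_0\|_{\hd r}$ for $1/2\le r\le3$.
\end{itemize}
\end{lem}

\begin{thm}[\cite{KM}, Theorem 1.1]\label{km}
If $X(T)$ is bounded on $[0,T_+(u_0))$, then $T_+(u_0)=+\infty$ and $u$ scatters
in $\hdt$ at $+\infty$.
\end{thm}

\begin{dfn}\label{reg}
Fix $u_0\in\hd\sigma\cap\hdt$. The \emph{regularized solutions} $u^{(k)}$ are the
solutions with data $(P_{\le k}-P_{\le1/k})u_0$, $k=2,3,\dots$
\end{dfn}

These solutions are global and smooth, with values in $H^r$ for every $r$. By
continuous dependence (\cite{KM}, Theorem 2.12), $u^{(k)}\to u$ in
$C([0,T];\hdt)$ for each $T<T_+(u_0)$. Note also that
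$|\widehat{u^{(k)}}(0)|\le|\widehat{u_0}|$.

From now on the constants in $\lesssim$ may depend on $u_0$, $\sigma$ and $s$.
They never depend on $k$, on the time interval or on any frequency parameter.

We also need the interaction Morawetz inequality for an equation with a source.

\begin{lem}[\cite{CKSTT}, \cite{CKSTT2}]\label{mor}
Let $h$ be smooth on $J=[0,T]$, with values in every $H^r$, and let
$i\partial_th+\Delta h=f$. Put $\{f,h\}=\re(f\nabla\bar h-h\nabla\bar f)$ and
\[
\mathcal B=\int_J\iint|h(y,t)|^2\,\frac{x-y}{|x-y|}\cdot\{f,h\}(x,t)\,dx\,dy\,dt .
\]
Then, with all norms taken over $\R^3\times J$,
\[
4\pi\|h\|_{L^4_{t,x}}^4+\mathcal B\le C\|h\|_{L_t^\infty\hdt}^2
\Big(\|h\|_{L_t^\infty L_x^2}^2+\|\im(\bar hf)\|_{L^1_{t,x}}\Big).
\]
\end{lem}

This is obtained by differentiating
$\iint|h(y)|^2\frac{x-y}{|x-y|}\cdot\im(\bar h\nabla h)(x)\,dx\,dy$ in time, and
using that the integral in $x$ is $O(\|h\|_{\hdt}^2)$, uniformly in $y$.

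\section{The low frequencies}

Let $0\le\sigma\le1/2$, $u_0\in\hd\sigma\cap\hdt$, $0<T<T_+(u_0)$ and $X=X(T)$.
Define a frequency $n$ and a mass $M$ by
\begin{equation}\label{defn}
(1+T)^{1/2}\,n^{3/2-\sigma}X=c_0,\qquad
M=(1+\|u_0\|_{\hd\sigma}^2)\,n^{-2\sigma}.
\end{equation}
The constant $c_0=c_0(u_0)\in(0,1)$ will be fixed in the proof below. We take it
so small that $\|P_{\le n}u_0\|_{\hdt}\le\epsilon_0$, whatever the value of $T$.
Let $v$ be the solution with datum $P_{\le n}u(0)$, and let $w=u-v$.

By Lemma \ref{local} iii), $\|v(t)\|_{\hd r}\lesssim n^{r-\sigma}$ for
$1/2\le r\le3$. The Sobolev and Gagliardo--Nirenberg inequalities then give, for
all $t$,
\begin{equation}\label{vb}
\|v(t)\|_\infty+n^{-1}\|\nabla v(t)\|_\infty\lesssim n^{3/2-\sigma},\qquad
\|v(t)\|_4\lesssim n^{3/4-\sigma}.
\end{equation}

\begin{pp}\label{low}
If $c_0$ is small enough, then
\begin{equation}\label{lowb}
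\sup_{0\le t\le T}\|w(t)\|_2^2\le2M,\qquad
\int_0^T\!\!\int|w|^4\,dx\,dt\lesssim MX^2 .
\end{equation}
For large $k$ the same bounds hold, with the same $n$, $M$ and $X$, when $u$ is
replaced by $u^{(k)}$ in the definitions of $v$ and $w$.
\end{pp}

\begin{proof}
By continuous dependence and Fatou's lemma it is enough to treat $u=u^{(k)}$. We
take $k$ so large that $\|u(t)\|_{\hdt}\le X$ on $[0,T]$. Then
$\|w(t)\|_{\hdt}\lesssim X$ on $[0,T]$, and $\|w(0)\|_2^2\le M$. Let
$J=[0,T']\subset[0,T]$ be an interval on which $\|w(t)\|_2^2\le2M$. Put
\[
W=\|w\|_{L^4_JL^4_x}^2,\qquad
\Gamma=\int_J\!\int\big(|v|+n^{-1}|\nabla v|\big)\big(|w|^3+|v||w|^2\big)\,dx\,dt .
\]
Since $\|w\|_3^3\le\|w\|_2\|w\|_4^2$, we get from \eqref{defn} and \eqref{vb}
\begin{equation}\label{gam}
\Gamma\lesssim c_0X^{-1}M^{1/2}W+c_0^2X^{-2}M .
\end{equation}
The function $w$ solves $i\partial_tw+\Delta w=f$, where $f=F(v+w)-F(v)$. As
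$\bar wF(w)$ is real,
\begin{equation}\label{massbr}
\|\im(\bar wf)\|_{L^1_JL^1_x}\lesssim\Gamma .
\end{equation}

We next write $\{f,w\}$ as a gradient, up to terms in which only $v$ is
differentiated. Let
\[
\Psi=\tfrac14|v+w|^4-\tfrac14|v|^4-\re(F(v)\bar w)=\Psi_2+\Psi_3+\Psi_4,
\]
where $\Psi_j$ is homogeneous of degree $j$ in $w$. Thus
$\Psi_3=|w|^2\re(v\bar w)$ and $\Psi_4=\frac14|w|^4$. The gradient of $\Psi$ with
respect to $w\in\R^2$ is $f$. Therefore
\[
\re(f\bar w)=2\Psi_2+3\Psi_3+4\Psi_4,\qquad
\nabla\Psi=\re(f\nabla\bar w)+O\big(|\nabla v|(|w|^3+|v||w|^2)\big).
\]
Since $\{f,w\}=2\re(f\nabla\bar w)-\nabla\re(f\bar w)$, it follows that
\[
\{f,w\}=-\nabla\Pi+O\big(|\nabla v|(|w|^3+|v||w|^2)\big),\qquad
\Pi=\Psi_3+2\Psi_4\ge-\tfrac12|v|^2|w|^2 .
\]
We insert this in $\mathcal B$ and integrate by parts, using
$\nabla_x\cdot\frac{x-y}{|x-y|}=\frac2{|x-y|}$. Hardy's inequality gives
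$\int|w(y)|^2|x-y|^{-1}dy\lesssim X^2$, and so
\[
-\mathcal B\lesssim X^2M\int_J\|v(t)\|_\infty^2\,dt+Mn\Gamma\lesssim M+\Gamma .
\]
In the last inequality we used \eqref{defn}, \eqref{vb} and $Mn\lesssim1$. Lemma
\ref{mor}, \eqref{massbr} and \eqref{gam} now show that
\[
W^2\lesssim X^2(M+\Gamma)\lesssim X^2M+XM^{1/2}W .
\]
Hence $W\lesssim XM^{1/2}$, and then $\Gamma\lesssim c_0M$ by \eqref{gam}. None of
these constants depends on $c_0$. Since
$\frac{d}{dt}\|w\|_2^2=2\int\im(\bar wf)$, we obtain
$\|w(t)\|_2^2\le(1+Cc_0)M\le\frac32M$ on $J$, if $c_0$ is small. By continuity we
may take $J=[0,T]$.
\end{proof}

\section{The high frequencies}

In this section $1/2<s<1$, $u_0\in\hdt\cap\hd s$, and $u$ denotes one of the
regularized solutions. All frequencies are powers of $2$. The next proposition is
a form of the main estimate of \cite{SZ} in which the mass plays no role. Since we
cannot quote it in this form, we give a complete proof.

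\begin{pp}\label{high}
There is a constant $C_0$ such that for each integer $m\ge1$ one can find $N_m$
with the following property. If $N\ge N_m$, $J=[0,T]$ and
\begin{equation}\label{crude}
T+\|u\|_{L^\infty_J\hdt}+\|u\|_{L^4_JL^4_x}^4\le N^m,
\end{equation}
then for all $t\in J$,
\begin{equation}\label{boot}
E(u_{\le N}(t))\le C_0N^{2-2s},\qquad
\|u_H(t)\|_2^2\le C_0H^{-2s}\quad\text{for }H>N .
\end{equation}
The numbers $C_0$ and $N_m$ are independent of $T$ and of the regularization.
\end{pp}

\begin{proof}
Since $\|g\|_4^4\lesssim\|g\|_{\hdt}^2\|\nabla g\|_2^2$, we can choose $C_0\ge1$
so that \eqref{boot} holds at $t=0$ with $C_0/2$ in place of $C_0$, for all
$N\ge1$. Condition \eqref{crude} is inherited by subintervals. By continuity, we
may therefore assume \eqref{boot} on $J$, and we only have to improve $C_0$ to
$3C_0/4$. All space-time norms below are over $\R^3\times J$.

Set $\beta=s-1/2\in(0,1/2)$ and
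\[
\cE(K)=\max(K,N)^{1-2\beta},\qquad
\delta(K)=\frac{\cE(K)}{K},\qquad \mu(K)=\frac{\cE(K)}{K^2}.
\]
For $H>N$, Bernstein's inequality gives
$\|u_H\|_4\lesssim H^{3/4-s}\le\cE(H)^{1/4}$. Summing geometric series, we deduce
from \eqref{boot} that for all $K$ and all $t\in J$,
\begin{equation}\label{fixed}
E(u_{\le K})\lesssim\cE(K),\qquad \|u_K\|_2^2+\|u_{>K}\|_2^2\lesssim\mu(K).
\end{equation}

The quantity to be estimated is
\[
b(K)=\sup_{y\in\R^3}\int_J\!\int|u_{>K}(x+y,t)|^2|u(x,t)|^2\,dx\,dt .
\]
By an \emph{average} of a function we mean its convolution in $x$ with a fixed
complex measure of total variation $O(1)$. The inequalities of Minkowski and
Cauchy--Schwarz show that
\begin{equation}\label{four}
\|g_1g_2g_3g_4\|_{L^1_{t,x}}\lesssim b(K)
\end{equation}
whenever $g_1,g_2$ are averages of $u_{>K}$ and $g_3,g_4$ are averages of $u$. The
same is true if some factors are conjugated, or if a product of some of the
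factors is replaced by an average of that product. Note that $u_{>K}$ is itself
an average of $u$. In particular $b(K')\lesssim b(K)$ for $K'\ge K$, and
\eqref{crude} gives $b(K)\lesssim N^m$.

\begin{step}
Let $Q,Q'$ be Fourier multipliers supported in $H/2\le|\xi|\le2H$, whose kernels
have $L^1$ norm $O(1)$. Then
\begin{gather}
\|Qu\cdot Q'F(u)\|_{L^1_{t,x}}\lesssim b(H/16),\label{flux}\\
\|u_H\|_{L^4_{t,x}}^4\lesssim\delta(H)\big(\mu(H)+b(H/16)\big).\label{diag}
\end{gather}
\end{step}

We have $Qu=Qu_{>H/16}$ and $Q'F(u_{\le H/16})=0$. Each term in the expansion of
$F(u)-F(u_{\le H/16})$ contains a factor $u_{>H/16}$. Hence \eqref{flux} follows
from \eqref{four}. Now apply Lemma \ref{mor} with $h=u_H$ and $f=P_HF(u)$. Taking
$Q,Q'$ among $P_H$ and $H^{-1}\nabla P_H$ in \eqref{flux}, we find
$|\mathcal B|\lesssim H\mu(H)b(H/16)$. Since
$\|u_H\|_{\hdt}^2\lesssim H\mu(H)=\delta(H)$, \eqref{diag} follows.

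\medskip
The next step expresses that the energy of $u_{\le L}$ travels at speed $O(L)$.
Let $L\ge N^{1-2\beta}$, and put $a=u_{\le L}$ and
$e=\frac12|\nabla a|^2+\frac14|a|^4$. Since $\cE(L)\le L$, Bernstein's inequality
gives
\begin{equation}\label{ainf}
\|a\|_\infty\lesssim L^{1/2}\|\nabla a\|_2\lesssim L .
\end{equation}
The function
\[
\vartheta(z)=\frac{z-\sin z}{z^3}=\frac12\int_0^1(1-\xi)^2\cos(z\xi)\,d\xi
\]
is comparable to $\langle z\rangle^{-2}$ on $\R$ and has spectrum in $[-1,1]$. For
a unit vector $\omega$, set
\[
\chi(z)=\int_{-\infty}^{Lz/128}\vartheta,\qquad
\Phi(z,t)=\int\chi(z-y\cdot\omega)\,e(y,t)\,dy,\qquad \phi=\partial_z\Phi .
\]
Then $0\le\Phi\lesssim\cE(L)$, $\phi\ge0$, and $\chi'(z)$ is comparable to
$L\langle Lz\rangle^{-2}$. Consequently,
\begin{equation}\label{slow}
\chi'(z+z')\lesssim\langle Lz'\rangle^2\chi'(z),\qquad
\phi(z+z',t)\lesssim\langle Lz'\rangle^2\phi(z,t).
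\end{equation}

\begin{step}
There is a function $\gamma(t)\ge0$ with $\int_J\gamma\lesssim L^2b(L/64)$, such
that
\begin{equation}\label{speed}
|\partial_t\Phi|\le CL\phi+\gamma(t),\qquad
\Big|\frac{d}{dt}E(a)\Big|\le\gamma(t).
\end{equation}
\end{step}

We have $i\partial_ta+\Delta a=F(a)+R$, where $R=P_{\le L}F(u)-F(a)$. Hence
$\partial_te=\nabla\cdot j+g$, with
\[
j=\re\Big(\overline{(i\Delta a-iF(a))}\,\nabla a\Big),\qquad
g=\im\Big(\nabla\bar a\cdot\nabla R+\overline{F(a)}\,R\Big).
\]
By \eqref{ainf}, $|j|\lesssim Le+L^{-1}|\Delta a|^2$. Since $a$ has spectrum in
$|\xi|\le2L$,
\[
|\Delta a(y)|^2\lesssim L^2\int L^3\langle Ly'\rangle^{-10}\,e(y-y')\,dy'.
\]
So by \eqref{slow}, the contribution of $\nabla\cdot j$ to $\partial_t\Phi$,
namely $\int\chi'(z-y\cdot\omega)\,\omega\cdot j\,dy$, is $O(L\phi)$. The functions
$y\mapsto\chi(z-y\cdot\omega)$ and $y\mapsto1$ are bounded and have spectrum in
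$|\xi|\le L/128$. Thus \eqref{speed} holds with
$\gamma(t)=C\|P_{\le L/64}\,g(t)\|_1$.

To estimate $\gamma$, write $u=u^\flat+u^\sharp$ with $u^\flat=u_{\le L/64}$, so
that $a=u^\flat+P_{\le L}u^\sharp$. Expand $R$ and $g$ according to the number of
factors $u^\sharp$. The part of $R$ with no such factor is
$P_{\le L}F(u^\flat)-F(u^\flat)=0$. The part with exactly one is
\[
R_1=2\big[P_{\le L},|u^\flat|^2\big]u^\sharp
+\big[P_{\le L},(u^\flat)^2\big]\overline{u^\sharp}.
\]
Let $\xi$ be the output frequency in these commutators, and $\xi'$ the frequency of
the function on which they act. Their symbol is $\psi(\xi/L)-\psi(\xi'/L)$, and
$|\xi-\xi'|\le L/16$. So $R_1$ has spectrum in $|\xi|\ge L/2$. It follows that
$P_{\le L/64}$ annihilates
$\nabla\overline{u^\flat}\cdot\nabla R_1+\overline{F(u^\flat)}R_1$, and its
conjugate.

Every remaining term of $g$ has at least two factors $u^\sharp$, and at least one
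of them lies in $R$. All terms of $a$ and of $R$ have spectrum in $|\xi|\le6L$, so
each gradient acts as $L$ times an average. By \eqref{four}, the remaining terms
of $\nabla\bar a\cdot\nabla R$ are $O(L^2b(L/64))$ in $L^1_{t,x}$. In a remaining
term of $\overline{F(a)}R$, each of the three factors coming from $F(a)$ is $O(L)$
in $L^\infty$, by \eqref{ainf}. We bound two of them in this way, chosen so that
two factors $u^\sharp$ are left, and apply \eqref{four} to the other four. This
establishes Step 2.

\begin{step}
There is a small dyadic constant $\theta_0$, independent of $m$ and $N$, such that
for $N^{1-2\beta}\le L\le\theta_0H$ and $\lambda\le L/2$,
\begin{multline}\label{cross}
\sup_y\|u_H(\cdot+y)\,u_\lambda\|_{L^2_{t,x}}^2\\
\lesssim\frac1H\Big[\cE(L)\big(\mu(H)+b(H/16)\big)+\mu(H)L^2b(L/64)\Big].
\end{multline}
\end{step}

By a smooth partition of unity we may replace $u_H$ by $h=Qu$, where $Q$ is as in
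Step 1 and is supported in a ball $|\xi-\xi_0|\le\theta_0H$ with $|\xi_0|\ge H/2$.
Take $\omega=\xi_0/|\xi_0|$. Fix $z\in\R$, and evaluate $\Phi$ and $\phi$ at
$(x\cdot\omega+z,t)$. Then
\[
\frac{d}{dt}\int\Phi|h|^2=2\int\phi\,\im(\bar h\,\omega\cdot\nabla h)
+\int\partial_t\Phi\,|h|^2+2\int\Phi\,\im\big(\bar h\,QF(u)\big).
\]
We can write $\omega\cdot\nabla h=i|\xi_0|h+\zeta*h$, where convolution with
$\zeta$ has symbol $i\omega\cdot(\xi-\xi_0)\,\psi((\xi-\xi_0)/\theta_0H)$. Since
$L\le\theta_0H$, we have $\int|\zeta(x)|\langle Lx\rangle\,dx\le C\theta_0H$. So
\eqref{slow} and Young's inequality give
\[
\|\phi^{1/2}(\zeta*h)\|_2\le C\theta_0H\|\phi^{1/2}h\|_2 .
\]
Together with \eqref{speed}, this yields
\[
\frac{d}{dt}\int\Phi|h|^2\ge(1-C\theta_0)H\int\phi|h|^2-\gamma(t)\|h\|_2^2
-C\cE(L)\int|h||QF(u)|,
\]
with $C$ independent of $\theta_0$. Fix $\theta_0$ so that $C\theta_0\le1/2$, and
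integrate over $J$. By \eqref{fixed} and Steps 1 and 2,
$\int_J\int\phi(x\cdot\omega+z,t)|h|^2\,dx\,dt$ is bounded by the right side of
\eqref{cross}, uniformly in $z$.

It remains to dominate $|u_\lambda|^2$ by translates of $\phi$. Since
$u_\lambda=P_\lambda a$, we may write $u_\lambda$ as the convolution of $\nabla a$
with a kernel bounded by $C\lambda^2\langle\lambda x\rangle^{-10}$. Put
$\rho(z)=\lambda\langle\lambda z\rangle^{-2}$. As $\lambda\le L$, we have
$\rho\lesssim\rho*\chi'$. By Cauchy--Schwarz,
\[
|u_\lambda(x,t)|^2\lesssim\int\rho\big((x-y)\cdot\omega\big)e(y,t)\,dy
\lesssim\int_\R\rho(z)\,\phi(x\cdot\omega-z,t)\,dz .
\]
Since $\int\rho=\pi$, this proves \eqref{cross}.

\begin{step}
If $N_m$ is large enough, then $b(K)\le3N^{-\beta/4}\mu(K)$ for all $K\ge N/64$.
\end{step}

First let $K\ge N^{1-\beta}$. Then $K\ge N^{1/2}$. Also $\delta(K)\le K^{-\beta}$,
because $(1-\beta)^2\ge1-2\beta$. Put
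\[
L=\theta_0K,\qquad\theta=\theta_0/64,\qquad\kappa=K^{-3m-1}.
\]
For large $N$ we have $L\ge N^{1-2\beta}$. In the definition of $b(K)$, split the
second factor as
\[
u=u_{\le\kappa}+\sum_{\kappa<\lambda\le L/2}u_\lambda+u_{>L/2}.
\]
Since $\|u_{\le\kappa}\|_\infty\lesssim\kappa\|u\|_{\hdt}$, \eqref{crude} and
\eqref{fixed} give
\[
\|u_{>K}(\cdot+y)u_{\le\kappa}\|_{L^2_{t,x}}^2\lesssim N^{3m}\kappa^2\mu(K)
\le\delta(K)\mu(K).
\]
For $H>K$, the right side of \eqref{cross} is at most
$CH^{-1}\cE(K)(\mu(K)+b(\theta K))$. We sum the square roots over $H$. For each of
the $O(m\log K)$ values of $\lambda$, this gives
\[
\|u_{>K}(\cdot+y)u_\lambda\|_{L^2_{t,x}}^2
\lesssim\delta(K)\big(\mu(K)+b(\theta K)\big).
\]
Finally, $\delta(2H)\le2^{-2\beta}\delta(H)$, so we can sum the fourth roots in
\eqref{diag} over $H\ge L$. We get
\[
\|u_{>K}\|_{L^4_{t,x}}^4+\|u_{>L/2}\|_{L^4_{t,x}}^4
\lesssim\delta(K)\big(\mu(K)+b(\theta K)\big).
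\]
Altogether,
$b(K)\le C(m\log K)^2K^{-\beta}(\mu(K)+b(\theta K))$. Put $\tilde b=b/\mu$, and
note that $\mu(\theta K)\le\theta^{-2}\mu(K)$. For $N$ large in terms of $m$, we
conclude that
\begin{equation}\label{rec}
\tilde b(K)\le N^{-\beta/4}\big(1+\tilde b(\theta K)\big),\qquad K\ge N^{1-\beta}.
\end{equation}
Now let $K\ge N/64$, and let $l$ be the least integer with
$\theta^lK<N^{1-\beta}$. Then $l\ge c\log N$ for large $N$, and
$\tilde b(\theta^lK)\lesssim N^{m+2}$. Applying \eqref{rec} $l$ times, we find
\[
\tilde b(K)\le2N^{-\beta/4}+CN^{m+2-l\beta/4}\le3N^{-\beta/4},
\]
if $N\ge N_m$. This establishes Step 4.

\medskip
We can now improve \eqref{boot}. By Step 2 with $L=N$, and Step 4, the variation
of $E(u_{\le N})$ on $J$ is at most $CN^2b(N/64)\le CN^{-\beta/4}N^{2-2s}$. For
$H>N$, \eqref{flux} and Step 4 show that the variation of $\|u_H\|_2^2$ on $J$ is
at most $Cb(H/16)\le CN^{-\beta/4}H^{-2s}$. For large $N$, \eqref{boot} therefore
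holds with $3C_0/4$ in place of $C_0$.
\end{proof}

\section{A scattering criterion}

We return to the solution $u$ itself, and to the notation $n$, $M$, $v$, $w$ of
section 3. All four depend on $T$. The proof below separates the recent from the
distant past in Duhamel's formula, as is classical (see \cite{LS}, \cite{T}). The
point here is to make the separation at the time scale $M^2$.

\begin{pp}\label{crit}
Let $0\le\sigma<1/2$ and $u_0\in\hd\sigma\cap\hdt$. Suppose that
$T_+(u_0)=+\infty$ and that $u$ does not scatter in $\hdt$ at $+\infty$. Then there
is $c>0$ such that, for all large $T$,
\[
\frac MT\int_0^T\!\!\int|w|^4\,dx\,dt\ge c .
\]
\end{pp}

\begin{proof}
Let $G(t)=\|w(t)\|_4+\|v(t)\|_4$ and $\Theta=\frac MT\int_0^TG^4\,dt$. The source
$f=F(v+w)-F(v)$ satisfies $|f|\lesssim|w|(|w|^2+|v|^2)$. So on $[0,T]$, by
\eqref{lowb},
\[
\|f\|_1\lesssim M^{1/2}G^2,\qquad\|f\|_{4/3}\lesssim G^3 .
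\]
For $t_0\in[T/2,T]$ put $t_1=\max(0,t_0-M^2)$ and $I=[t_0,\infty)$. Duhamel's
formula for $w$ gives
\begin{equation}\label{split}
e^{i(t-t_0)\Delta}u(t_0)=\ei u_0+\big(e^{i(t-t_0)\Delta}v(t_0)-\ei v(0)\big)+z_1+z_2,
\end{equation}
where
\[
z_1=-i\int_0^{t_1}e^{i(t-t')\Delta}f\,dt',\qquad
z_2=-i\int_{t_1}^{t_0}e^{i(t-t')\Delta}f\,dt'.
\]
As $T\to\infty$ we have $n\to0$. By \eqref{str}, the first two terms on the right
of \eqref{split} then tend to $0$ in $Y(I)$, uniformly in $t_0$.

The function $z_1=e^{i(t-t_1)\Delta}w(t_1)-\ei w(0)$ is a free solution with $L^2$
norm $O(M^{1/2})$. For $t\in I$, the dispersive estimate gives
\[
\|z_1(t)\|_\infty\lesssim\alpha_1(t_0)
:=M^{1/2}\int_0^{t_1}(t_0-t')^{-3/2}G(t')^2\,dt'.
\]
Hence $\|z_1(t)\|_4\lesssim M^{1/4}\alpha_1^{1/2}$ on $I$, and by \eqref{str},
\[
\|z_1\|_{Y(I)}\le\|z_1\|_{L_I^{8/3}L_x^4}^{1/3}\|z_1\|_{L_I^\infty L_x^4}^{2/3}
\lesssim\big(M\alpha_1(t_0)\big)^{1/3}.
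\]
For $z_2$, the dispersive estimate with $p=4$ and Minkowski's inequality give
\[
\|z_2\|_{Y(I)}\lesssim\alpha_2(t_0):=\int_{t_1}^{t_0}(t_0-t')^{-5/8}G(t')^3\,dt'.
\]
We now average over $t_0$. By Fubini's theorem and H\"older's inequality,
\begin{align*}
\frac2T\int_{T/2}^TM\alpha_1\,dt_0&\lesssim\frac{M^{1/2}}{T}\int_0^TG^2\,dt
\le\Theta^{1/2},\\
\frac2T\int_{T/2}^T\alpha_2\,dt_0&\lesssim\frac{M^{3/4}}{T}\int_0^TG^3\,dt
\le\Theta^{3/4}.
\end{align*}
So there is $t_0\in[T/2,T]$ for which
\[
\|e^{i(t-t_0)\Delta}u(t_0)\|_{Y(I)}\le o(1)+C\big(\Theta^{1/6}+\Theta^{3/4}\big).
\]
Since $u$ does not scatter, the left side exceeds $\epsilon_0$, by Lemma
\ref{local}. Thus $\Theta$ is bounded below for large $T$. Finally, by \eqref{vb},
the contribution of $v$ to $\Theta$ is
$O(Mn^{3-4\sigma})=O(n^{3-6\sigma})$, which tends to $0$.
\end{proof}

\section{Conclusion of the proofs and further remarks}

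\begin{proof}[Proof of Theorem \ref{rates} i)]
By interpolation we may assume $s<1$. Let $T<T_+(u_0)$, $X=X(T)$ and
$Z=(1+T)X^2$. By \eqref{defn},
\begin{equation}\label{MZ}
M\lesssim Z^{\frac{2\sigma}{3-2\sigma}}\le Z^{1/2}.
\end{equation}
Take $k$ large, and write $u^{(k)}=v+w$ as in Proposition \ref{low}. By \eqref{vb},
\eqref{lowb} and \eqref{MZ}, the left side of \eqref{crude} for $u^{(k)}$ is at
most $CZ^2$. Given $m$, we can therefore apply Proposition \ref{high} with some
$N\le C_mZ^{2/m}$. On $[0,T]$ we obtain
\[
\|P_{>N}u^{(k)}\|_{\hdt}\lesssim1,\qquad
\|\nabla P_{\le N}u^{(k)}\|_2\lesssim N^{1/2}.
\]
Since $\|v\|_{\hdt}+\|\nabla v\|_2\lesssim1$, it follows that
\[
\|u^{(k)}\|_{\hdt}\lesssim1+\|w\|_2^{1/2}\|\nabla P_{\le N}w\|_2^{1/2}
\lesssim(MN)^{1/4}.
\]
Letting $k\to\infty$, we arrive at
\[
X\le C_m\big((1+T)X^2\big)^{\nu},\qquad
\nu=\frac{\sigma}{2(3-2\sigma)}+\frac1{2m}.
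\]
For $m\ge2$ we have $2\nu<1$, so $X\le C_m(1+T)^{\nu/(1-2\nu)}$. As $m\to\infty$,
this exponent tends to $\frac{\sigma}{6(1-\sigma)}$. The bound holds for every
$T<T_+(u_0)$, so Theorem \ref{km} rules out $T_+(u_0)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rates} ii)]
For large $T$, Propositions \ref{crit} and \ref{low}, together with \eqref{MZ}, give
\[
T\lesssim M^2X^2\lesssim(TX^2)^{\frac{4\sigma}{3-2\sigma}}X^2 .
\]
That is, $T^{3-6\sigma}\lesssim X^{6+4\sigma}$. For bounded $T$ it is enough to
note that $X\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{rates} i), $T_+(u_0)=+\infty$. For $\sigma<3/8$,
\[
\frac{3(1-2\sigma)}{2(3+2\sigma)}-\frac{\sigma}{6(1-\sigma)}
=\frac{(3-8\sigma)(3-2\sigma)}{6(3+2\sigma)(1-\sigma)}>0 .
\]
If $u$ did not scatter in $\hdt$, the two parts of Theorem \ref{rates} would
contradict each other as $T\to\infty$. So $u$ scatters in $\hdt$. By Lemma
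\ref{local}, it is bounded and scatters in $\hd\sigma\cap\hd s$. For negative times
we apply the same argument to $\bar u(x,-t)$.
\end{proof}

When $3/8\le\sigma<1/2$, the proof still shows that the hypothesis of Theorem
\ref{km} can be weakened by a power of $T$.

\begin{cor}
Let $u_0\in\hd\sigma\cap\hd s$ with $0\le\sigma<1/2<s$. Then $u$ is global. It
scatters at $+\infty$ if and only if
\[
\liminf_{T\to\infty}\;T^{-\frac{3(1-2\sigma)}{2(3+2\sigma)}}
\sup_{0\le t\le T}\|u(t)\|_{\hdt}=0 .
\]
\end{cor}

This is immediate from Theorem \ref{rates}. Taking $\sigma=1/2$ in part i), we
also get a result with no condition on the low frequencies beyond $u_0\in\hdt$.

\begin{cor}
If $u_0\in\hdt\cap\hd s$ for some $s>1/2$, then $u$ is global, and
$\|u(t)\|_{\hdt}\le C(u_0,\eta)(1+|t|)^{1/6+\eta}$ for every $\eta>0$.
\end{cor}

\begin{rem}
The number $3/8$ can be read off from four inequalities. For a solution which does
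not scatter, and up to arbitrarily small powers, sections 3 to 5 give
\[
M^{\frac{3-2\sigma}{2\sigma}}\lesssim TX^2,\qquad
\|w\|_{L^4_{t,x}}^4\lesssim MX^2,\qquad X^4\lesssim M,\qquad
T\lesssim M\|w\|_{L^4_{t,x}}^4 .
\]
When $\sigma=3/8$, all four are saturated by $X=M^{1/4}$, $T=M^{5/2}$ and
$\|w\|_{L^4_{t,x}}^4=M^{3/2}$. Going beyond $3/8$ therefore requires an estimate
that is not among these.
\end{rem}

\end{document}
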